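\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\dg}{^\dagger}
\newcommand{\ii}{{\rm i}}
\newcommand{\half}{\tfrac12}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\begin{center}{\Huge{\bf Quantum Feedback\\[2mm] at Finite Delay}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
This note extends the master equation in H.~M.~Wiseman's {\em Pr\'ecis: Quantum Feedback} (arXiv:quant-ph/0309045) from zero delay to a finite delay $\tau$, for bounded coupling operators. The system state obeys an explicit closed equation with memory for every $\tau$. An exact equation without memory exists for all systems with photodetection rate at most $\Gamma$ if and only if $\Gamma\tau\le\theta_*\approx0.232$. Below this threshold a constant generator describes the evolution up to an exponentially decaying transient. The results are stated first and then proved.
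\end{quote}

Take a system with Hamiltonian $H$ that radiates into a one-dimensional field $b(z,t)$, which starts in the vacuum and travels at unit speed. The field meets the system twice, through
\begin{equation}
V(t)=\ii[b\dg(0,t)c-c\dg b(0,t)]+Z\,b\dg(\tau,t)b(\tau,t).
\end{equation}
Wiseman showed\footnote{H. M. Wiseman, Phys. Rev. A {\bf 49}, 2133 (1994).} that this loop can equally be described by quantum trajectories,\footnote{H. J. Carmichael, {\em An Open Systems Approach to Quantum Optics} (Springer, Berlin, 1993).} and I take that description as the definition of the model. Put
\begin{equation}
\cJ\rho=c\rho c\dg,\qquad \cK\rho=e^{-\ii Z}\rho e^{\ii Z},\qquad
\cN\rho=-\ii[H,\rho]-\half\{c\dg c,\rho\}.
\end{equation}
Each detector click applies $\cJ$, and the kick $\cK$ follows a time $\tau$ later. Between these events $\cN$ generates the evolution. The sum over all click records is $\rho(t)=\Phi_t\rho(0)$. With $\cL=\cN+\cJ$ and $\cB=\cK-1$, the zero-delay equation of the {\em Pr\'ecis} reads
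\begin{equation}
\dot\rho=\cG_0\rho,\qquad \cG_0=\cL+\cB\cJ . \label{zero}
\end{equation}

For $\tau>0$, Wiseman's 1994 paper gives a first-order correction.\footnote{The homodyne form is reproduced and applied by J. Combes and H. M. Wiseman, arXiv:1102.5713, Sec.~4.4.} Emary obtained an equation for any delay by changing the protocol, so that each click cancels any kick still pending. He stated that without this change no master equation is possible, even one with memory.\footnote{C. Emary, arXiv:1207.2910, Conclusions; see also arXiv:1507.05396.} Recent deterministic equations allow general delays by evolving the system jointly with the memory of the controller.\footnote{A. J. B. Rosal, P. P. Potts and G. T. Landi, arXiv:2507.01934; G. De Sousa and D. O. Soares-Pinto, arXiv:2603.22686. For coherent feedback, A. L. Grimsmo, arXiv:1502.06959, uses a growing cascade of copies of the system.} Delayed homodyne feedback has been solved for a linear cavity and simulated for an atom.\footnote{V. Giovannetti, P. Tombesi and D. Vitali, arXiv:quant-ph/9902077; J. Wang, H. M. Wiseman and G. J. Milburn, arXiv:quant-ph/0011074.} The equations below keep every kick and involve only $\rho$.

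Assume that $c$ is bounded, with $\|c\|^2\le\Gamma$. The Hilbert space is any separable one, and the self-adjoint operators $H$ and $Z$ may be unbounded. Superoperators act on Hermitian trace-class operators and carry the norm induced by the trace norm. Differential equations are meant in their integrated (Duhamel) form. I write $s_+=\max(s,0)$ and set $\Phi_t=0$ for $t<0$.

\lead{(I) Any delay.} {\em For every $\tau>0$,}
\begin{equation}
\dot\rho(t)=\cL\rho(t)+\sum_{n\ge1}\int_{[0,\tau]^{n-1}}\!\!d^{n-1}s\;\cC_n(s)\rho(t-\ell)
\equiv\cL\rho(t)+\int\!\cM(d\ell)\rho(t-\ell). \label{memory}
\end{equation}
Here $\ell=\tau+s_1+\dots+s_{n-1}$, and $\cC_n(s)$ is a time-ordered product on $[0,\ell]$. It has a factor $\cJ$ at each of the $n$ times $0,s_1,s_1+s_2,\dots$, a factor $\cB$ a time $\tau$ after each of these, and evolution under $\cL$ in between. For example,
\begin{equation}
\cC_1=\cB e^{\tau\cL}\cJ,\qquad
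\cC_2(s)=\cB e^{s\cL}\cB e^{(\tau-s)\cL}\cJ e^{s\cL}\cJ .
\end{equation}
The series converges absolutely at every $t$.

\lead{(II) The threshold for a time-local equation.} Define $f$ by
\begin{equation}
f(0)=1,\qquad \dot f(t)=-2\Gamma e^{-\Gamma\min(t,\tau)}f\big((t-\tau)_+\big), \label{f}
\end{equation}
and let $t_0\le\infty$ be its first zero. {\em For $0\le t<t_0$ the map $\Phi_t$ is invertible, with
\begin{equation}
\|\Phi_t^{-1}\|\le 1/f(t), \label{inverse}
\end{equation}
and the state obeys exactly
\begin{equation}
\dot\rho=\cG(t)\rho,\qquad \cG(t)=\cL+\int\!\cM(d\ell)\,\Phi_{t-\ell}\Phi_t^{-1}. \label{local}
\end{equation}
One has $t_0=\infty$ if and only if $\Gamma\tau\le\theta_*$, where
\begin{equation}
2\theta_*e^{1-\theta_*}=1,\qquad 0<\theta_*<1 .
\end{equation}
Conversely, let $\Gamma\tau>\theta_*$ and $\epsilon>0$. There is a finite-dimensional system with $\|c\|^2=\Gamma$ in which two orthogonal states become identical at some time before $t_0+\tau+\epsilon$.} No time-local equation with a locally integrable generator describes that system, since such equations have invertible propagators.

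\lead{(III) A constant generator.} Let $\Gamma\tau<\theta_*$. Choose any $\lambda>0$ such that
\begin{equation}
q=q(\lambda)\equiv(\Gamma/\lambda)e^{(\lambda-\Gamma)\tau}<\half .
\end{equation}
The choice $\lambda=1/\tau$ always qualifies. {\em Then $\cG(t)$ tends in norm to a limit $\cG$, and there is a bounded map $\cS$ such that, for all $t\ge0$,
\begin{equation}
\|\Phi_t-e^{t\cG}\cS\|\le\frac{2e^{-\lambda t}}{(1-2q)^2},\qquad
\|e^{t\cG}\|\le\frac1{1-2q}. \label{main}
\end{equation}
The generator satisfies the absolutely convergent equation
\begin{equation}
\cG=\cL+\int\!\cM(d\ell)\,e^{-\ell\cG}. \label{fixed}
\end{equation}
If $H$ is bounded, $\cG$ has a power series in $\tau$ that converges for small $\tau$ and begins}
\begin{align}
\cG={}&\cG_0+\tau\cB[\cG_0,\cJ]\nonumber\\
&+\tau^2\cB\Big(\half[\cG_0,[\cG_0,\cJ]]+\half\cB[\cG_0,\cJ^2]-\cJ\cB[\cG_0,\cJ]\Big)+O(\tau^3). \label{series}
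\end{align}
The bounds (\ref{inverse}) and (\ref{main}) do not depend on $H$, $Z$ or the dimension, so they also hold with an ancilla attached.

\lead{(IV) Homodyne feedback.} Let a homodyne current be fed back through a bounded Hermitian operator $F$. Put $\cH\rho=c\rho+\rho c\dg$ and $\cF\rho=-\ii[F,\rho]$. {\em Equation (\ref{memory}) holds for every $\tau$ after the replacement
\begin{equation}
(\cL,\cJ,\cB)\to(\cL+\half\cF^2,\ \cH,\ \cF). \label{replace}
\end{equation}
If $(\|c\|^2+\|F\|^2)\tau\le1/12$, there are a solution $\cG$ of (\ref{fixed}) and a bounded $\cS$ with $\|\Phi_t-e^{t\cG}\cS\|\le4e^{-t/\tau}$. For bounded $H$ the expansion (\ref{series}) again holds.} Its first-order term is then Wiseman's correction. The constant $1/12$ is not claimed to be sharp.

\medskip
Several ingredients are known. Grouping a Dyson series into irreducible blocks is standard. The relation (\ref{fixed}) between a memory kernel and a stationary generator is due to Nestmann, Bruch and Wegewijs, who assume that $\cG(t)$ converges and also discuss the initial slip $\cS$.\footnote{K. Nestmann, V. Bruch and M. R. Wegewijs, arXiv:2002.07232. Error bounds for higher-order Markovian equations at weak system--bath coupling are given by J. Agerskov and F. Nathan, arXiv:2603.04504.} The reduction of equations with small delays to ordinary ones goes back to Ryabov and Driver,\footnote{R. D. Driver, J. Differential Equations {\bf 21} (1976), ``Linear differential systems with small delays''; O. Arino and M. Pituk, {\em ibid.} {\bf 170}, 381 (2001).} whose method is adapted for (IV). The proof of (III) uses invariant cones, as in the theory of inertial manifolds. The sharp constant comes from the monotonicity lemma below, which exploits the positivity of the quantum evolution.

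\lead{Proof of (I).} In the sum over records, write every kick as $\cK=1+\cB$. Call a click {\em marked} if $\cB$ is chosen for its kick. The terms with $n$ clicks have total norm at most $(3\Gamma t)^n/n!$, so they may be rearranged. With the marked clicks fixed, the unmarked ones may fall anywhere. Their sum is the Dyson series that turns evolution under $\cN$ into evolution under $\cL$. Hence
\begin{equation}
\Phi_t=e^{t\cL}+\sum_{j\ge1}\int_{0<t_1<\dots<t_j<t-\tau}\!\!dt_1\cdots dt_j\;\Pi_t(t_1,\dots,t_j), \label{marked}
\end{equation}
where $\Pi_t$ is the time-ordered product on $[0,t]$ with $\cJ$ at each $t_i$, $\cB$ at each $t_i+\tau$, and evolution under $\cL$ in between.

After $u=t_j+\tau$ only $e^{(t-u)\cL}$ acts. Go back from $t_j$ through the marked clicks until a gap exceeds $\tau$ or no click is left. If this last group has $n$ clicks with gaps $s$, it contributes $\cC_n(s)$ on $[u-\ell,u]$. All earlier marked clicks precede $u-\ell-\tau$, so by (\ref{marked}) they sum to $\Phi_{u-\ell}$. Therefore
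\[
\Phi_t=e^{t\cL}+\int_0^t\!du\,e^{(t-u)\cL}\int\!\cM(d\ell)\Phi_{u-\ell},
\]
which is (\ref{memory}). The $n$th term of (\ref{memory}) has norm at most $(2\Gamma)^nt^{n-1}/(n-1)!$. \hfill$\square$

\medskip
For later use, suppose that $\|\cB\|\|\cJ\|\le\gamma$. Then $\cM$ is dominated by the positive measure $m(d\ell)$ obtained on replacing each $\cC_n$ by $\gamma^n$. Summing a geometric series gives
\begin{equation}
k(\lambda)\equiv\int\! m(d\ell)e^{\lambda\ell}
=\frac{\gamma e^{\lambda\tau}}{1-\gamma(e^{\lambda\tau}-1)/\lambda} \label{k}
\end{equation}
whenever the denominator is positive.

The next two proofs keep track of the delay line. Its configuration $\omega$ is the finite set of ages, in $[0,\tau)$, of the clicks whose kicks are pending. Let $d\omega$ be Lebesgue measure on the ordered ages, with unit mass on $\omega=\emptyset$. Let $a_\omega=\min\omega$ be the age of the latest click. For an integrable Hermitian-operator-valued function $\sigma(\omega)$, put
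\[
x(\sigma)=\|\sigma(\emptyset)\|,\qquad
y(\sigma)=\int_{\omega\ne\emptyset}\!\|\sigma(\omega)\|\,d\omega,\qquad
\|\sigma\|=x(\sigma)+y(\sigma).
\]
Define $T_t\sigma$ by following the trajectory rule for a time $t$, including the pending kicks as they fall due, and sorting the outcomes by final configuration. The maps $T_t$ form a positive, trace-preserving semigroup. It is strongly continuous: apart from terms whose norm vanishes as $t\to0$, it only translates the ages and applies $e^{t\cN}$. Let $\iota X$ place $X$ at $\emptyset$, and let $P\sigma=\int\sigma\,d\omega$. Then
\begin{equation}
\Phi_t=PT_t\iota,\qquad x(\sigma)-y(\sigma)\le\|P\sigma\|\le\|\sigma\|. \label{P}
\end{equation}

\lead{Lemma.} {\em Let $\alpha$ have a Lipschitz derivative on $[-\tau,t]$, and put
\[
\psi(u,a)=\Gamma^{-1}e^{\Gamma a}\alpha'(u-a)-\alpha(u).
\]
Suppose that $0\le\alpha(u)\le\psi(u,a)\le\psi(u,0)$ for $0\le u\le t$ and $0\le a\le\tau$. Define
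\[
W_u(\sigma)=\alpha(u)x(\sigma)-\int_{\omega\ne\emptyset}\!\psi(u,a_\omega)\|\sigma(\omega)\|\,d\omega .
\]
Then $W_u(T_u\sigma)$ is nondecreasing on $[0,t]$ for every $\sigma$, positive or not.}

\medskip\noindent{\em Proof.} The definition of $\psi$ gives
\begin{equation}
\alpha'(u)=\Gamma[\alpha(u)+\psi(u,0)],\qquad
(\partial_u+\partial_a)\psi=\Gamma[\psi(u,a)-\psi(u,0)]. \label{ident}
\end{equation}
Let $|\sigma|_u$ be $W_u(\sigma)$ with the minus sign changed to plus. Split $\sigma=\sigma^0+\sigma^1$ into its parts on $\omega=\emptyset$ and on $\omega\neq\emptyset$. For small $h>0$, the triangle inequality gives
\begin{equation}
W_{u+h}(T_h\sigma)\ge W_{u+h}(T_h\sigma^0)-|T_h\sigma^1|_{u+h}. \label{split}
\end{equation}
From any state, the probability $p$ of at least one click in a time $h$ is at most $\Gamma h$. Also $\|e^{-h\cN}\|\le e^{\Gamma h}$. Hence $x(T_h\sigma^0)\ge e^{-\Gamma h}x(\sigma)$ and $y(T_h\sigma^0)\le\Gamma h\,x(\sigma)$. By the first identity in (\ref{ident}),
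\[
W_{u+h}(T_h\sigma^0)\ge[\alpha(u+h)e^{-\Gamma h}-\Gamma h\,\psi(u+h,0)]\,x(\sigma)
=\alpha(u)x(\sigma)+O(h^2).
\]

For the last term of (\ref{split}), decompose each $\sigma^1(\omega)$ into its positive and negative parts, whose traces add up to $\|\sigma^1(\omega)\|$. It then suffices to bound the mean final weight of a density operator that starts with $a_\omega=a$. If $a+h<\tau$, this mean is at most
\begin{align*}
&(1-p)\psi(u+h,a+h)+p\,\psi(u+h,0)\\
&\qquad\le\psi(u+h,a+h)+\Gamma h[\psi(u+h,0)-\psi(u+h,a+h)],
\end{align*}
which equals $\psi(u,a)+O(h^2)$, uniformly in $a$, by the second identity. If $a+h\ge\tau$, the mean is at most $\alpha(u+h)+O(h)\le\psi(u,a)+O(h)$. The norm of $\sigma^1$ on these last configurations tends to zero with $h$. Thus $|T_h\sigma^1|_{u+h}\le|\sigma^1|_u+o(h)$, and
\[
W_{u+h}(T_h\sigma)\ge W_u(\sigma)-o(h).
\]
Apply this to $T_u\sigma$. The continuous function $W_u(T_u\sigma)$ has a nonnegative lower right derivative everywhere, so it is nondecreasing. \hfill$\square$

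\lead{Proof of (II).} {\em The bound.} Fix $t<t_0$ and put $g(s)=e^{\Gamma s}f(s)$. By (\ref{f}),
\[
g'(s)=\Gamma g(s)-2\Gamma g((s-\tau)_+),\qquad g'(0)=-\Gamma .
\]
At a first zero $s\le t$ of $g'$ one would have $g((s-\tau)_+)\ge g(s)>0$, which forces $g'(s)<0$. So $g$ is positive and decreasing on $[0,t]$.

Take $\alpha(u)=f(t-u)$. With $s=t-u$,
\[
\alpha(u)=e^{-\Gamma s}g(s),\qquad
\psi(u,a)=e^{-\Gamma s}\big[2g((s+a-\tau)_+)-g(s)\big].
\]
The hypotheses of the lemma hold because $g$ decreases. At $u=t$ both weights equal one, so (\ref{P}) gives
\[
\|\Phi_tX\|\ge W_t(T_t\iota X)\ge W_0(\iota X)=f(t)\|X\|.
\]
To see that $\Phi_t$ is onto, replace $c$ by $\xi c$ with $0\le\xi\le1$. By (\ref{marked}) the map is norm continuous in $\xi$. It obeys the same lower bound throughout and is invertible at $\xi=0$. Neumann series carry invertibility to $\xi=1$ in finitely many steps. This proves (\ref{inverse}), and (\ref{local}) follows from (\ref{memory}).

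{\em The zeros of $f$.} The function $q(\lambda)$ decreases to its minimum $\Gamma\tau e^{1-\Gamma\tau}$ at $\lambda=1/\tau$ and then increases. If $\Gamma\tau\le\theta_*$, the equation $q(\mu)=\half$ therefore has a smallest root, with $2\Gamma<\mu\le1/\tau$. Put $r(t)=e^{\mu t}f(t)$. As long as $r$ has stayed positive, (\ref{f}) gives
\[
\dot r(t)\ge\mu\,[r(t)-r((t-\tau)_+)].
\]
Since $\dot r(0)=\mu-2\Gamma>0$, the derivative $\dot r$ can have no first zero. Hence $f(t)\ge e^{-\mu t}$ and $t_0=\infty$.

If $\Gamma\tau\ge\ln2$, then $f(t)=2e^{-\Gamma t}-1$ already vanishes in $[0,\tau]$. For $\theta_*<\Gamma\tau<\ln2$, use the classical theorem that every solution of $\dot f(t)=-\kappa f(t-\tau)$ has arbitrarily large zeros when $\kappa\tau>1/e$.\footnote{I. Gy\H{o}ri and G. Ladas, {\em Oscillation Theory of Delay Differential Equations} (Clarendon, Oxford, 1991), Chap.~2.} It applies for $t\ge\tau$ with $\kappa=2\Gamma e^{-\Gamma\tau}$. In both cases $t_0<\infty$, and $\dot f(t_0)<0$ by (\ref{f}).

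{\em The converse.} Take a $d$-level counter and a qubit, with $H=0$ and
\[
c=\sqrt\Gamma\sum_{j=0}^{d-2}|j+1\rangle\langle j|\otimes1,\qquad
e^{-\ii Z}=\sum_{j=0}^{d-1}|j-1\ {\rm mod}\ d\rangle\langle j|\otimes U_j,
\]
where $U_1=\sigma_z$ and all other $U_j=1$. The counter always equals its initial value plus the number of pending kicks. So $\Phi_t$ preserves the span of the operators $|j\rangle\langle j|\otimes\sigma_x$ and is triangular on it.

Starting from $j=0$, the operator $\sigma_x$ changes sign whenever the line empties. Let $n_t$ count the clicks up to time $t$ that found the line empty. The diagonal entry of $\Phi_t$ at $j=0$ is then
\[
z_d(t)={\rm E}\big[(-1)^{n_t}\,{\bf 1}\{\mbox{line empty at }t\}\big].
\]
Let $z(t)$ be the same average for Poisson clicks of rate $\Gamma$. The two click processes can be taken to agree until $d-1$ clicks have occurred, so $z_d(t)\to z(t)$ as $d\to\infty$.

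For Poisson clicks put $\bar f(t)={\rm E}(-1)^{n_t}$. The count $n_t$ rises at rate $\Gamma$ exactly when the line is empty, so $d\bar f/dt=-2\Gamma z$. The line is empty when there is no click in $((t-\tau)_+,t]$, an event independent of earlier clicks. Hence
\[
z(t)=e^{-\Gamma\min(t,\tau)}\bar f((t-\tau)_+).
\]
It follows that $\bar f=f$, and that $z$ is negative just after $t_0+\tau$. For large $d$ the continuous function $z_d$, which starts at one, therefore vanishes before $t_0+\tau+\epsilon$. At that time $\Phi_t$ annihilates a nonzero traceless Hermitian operator. Its positive and negative parts, normalized, are the two required states. \hfill$\square$

\lead{Proof of (III).} With $\mu$ as above, $q<\half$ implies $\lambda>\mu$. For $\alpha(u)=e^{\lambda u}$ the weight in the lemma is $\psi=e^{\lambda u}\varphi_\lambda(a)$, where
\[
\varphi_\lambda(a)=(\lambda/\Gamma)e^{-(\lambda-\Gamma)a}-1 .
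\]
This decreases to $\varphi_\lambda(\tau)=1/q-1\ge1$, so the lemma applies. It also applies with $\mu$ in place of $\lambda$. Put
\[
y_\lambda(\sigma)=\int_{\omega\ne\emptyset}\!\varphi_\lambda(a_\omega)\|\sigma(\omega)\|\,d\omega,\qquad w_\lambda=x-y_\lambda,
\]
and likewise for $\mu$. The ratio $(\varphi_\mu+1)/(\varphi_\lambda+1)$ increases with $a$ to $2q<1$. Thus
\begin{gather}
w_\lambda(T_t\sigma)\ge e^{-\lambda t}w_\lambda(\sigma),\qquad
w_\mu(T_t\sigma)\ge e^{-\mu t}w_\mu(\sigma), \label{cones}\\
y\le y_\mu\le2q\,y_\lambda,\qquad w_\mu(\sigma)\le\|P\sigma\|. \nonumber
\end{gather}
Write $C=2/(1-2q)$.

{\em Solutions that start with an empty line decay slowly.} Let $\sigma=T_s\iota X$. Then $w_\lambda(\sigma)\ge0$, so $y\le qx/(1-q)$. With (\ref{P}) this gives
\begin{equation}
y_\lambda(\sigma)\le x(\sigma),\qquad \|\sigma\|\le\|P\sigma\|/(1-2q). \label{cone}
\end{equation}
Moreover $w_\mu(\sigma)\ge(1-2q)x(\sigma)\ge\|\sigma\|/C$. By (\ref{cones}),
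\begin{equation}
\|T_s\iota X\|\le Ce^{\mu t}\|\Phi_{s+t}X\|. \label{slow}
\end{equation}

{\em Solutions with $PT_t\sigma=0$ decay quickly.} Here $w_\mu(T_t\sigma)\le0$, so $w_\mu(T_u\sigma)\le0$ for all $0\le u\le t$. Therefore $x\le2q\,y_\lambda$ at all those times, and
\[
(1-2q)\,y_\lambda(T_u\sigma)\le-w_\lambda(T_u\sigma)\le e^{-\lambda u}y_\lambda(\sigma).
\]
Since $\|T_u\sigma\|\le2y_\lambda(T_u\sigma)$, we obtain
\begin{equation}
x(\sigma)\le2q\,y_\lambda(\sigma),\qquad
\|T_u\sigma\|\le Ce^{-\lambda u}y_\lambda(\sigma)\quad(0\le u\le t). \label{fast}
\end{equation}

{\em The generator.} The function $\sigma=T_s\iota\Phi_{t+s}^{-1}X-\iota\Phi_t^{-1}X$ has $PT_t\sigma=0$. Its second term does not contribute to $y_\lambda$, so (\ref{cone}) and (\ref{slow}) give $y_\lambda(\sigma)\le Ce^{\mu t}\|X\|$. By (\ref{fast}), for all $s\ge0$ and $0\le u\le t$,
\[
\|T_{u+s}\iota\Phi_{t+s}^{-1}-T_u\iota\Phi_t^{-1}\|\le C^2e^{\mu t-\lambda u}.
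\]
Set $u=t-\ell$. Since $\lambda>\mu$, the maps $T_{t-\ell}\iota\Phi_t^{-1}$ converge in norm as $t\to\infty$ for each fixed $\ell\geq0$. Call the limit $R$ when $\ell=0$.

In particular $\Phi_{t-\ell}\Phi_t^{-1}$ converges, and by (\ref{slow}) its norm is at most $Ce^{\mu\ell}$. This bound is integrable against $m$. Indeed (\ref{k}) applies with $\gamma=2\Gamma$, because
\[
2\Gamma(e^{\mu\tau}-1)/\mu=e^{\Gamma\tau}(1-e^{-\mu\tau})<e^{1/4}(1-e^{-1})<1 .
\]
Dominated convergence in (\ref{local}) now gives $\|\cG(t)-\cG\|\to0$ for some $\cG$.

The limit $\cG$ is a bounded perturbation of $-\ii[H,\cdot\,]$, so it generates a group. Gronwall's inequality gives $\Phi_{t+u}\Phi_t^{-1}\to e^{u\cG}$ for $u\ge0$, and inversion extends this to $u<0$. This proves (\ref{fixed}), together with
\[
\|e^{-u\cG}\|\le Ce^{\mu u},\qquad PT_uR=e^{u\cG}\qquad(u\ge0).
\]
The inequalities (\ref{cone}) pass to the limit $\sigma=RX$. Hence $\|e^{u\cG}\|\le\|R\|\le1/(1-2q)$.

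{\em The slip.} Put $\cS_t=e^{-t\cG}\Phi_t$ and $\sigma=\iota X-R\cS_tX$, so that again $PT_t\sigma=0$. By (\ref{cone}) and (\ref{fast}),
\[
y_\lambda(\sigma)=y_\lambda(R\cS_tX)\le x(R\cS_tX)\le\|X\|+x(\sigma)\le\|X\|+2q\,y_\lambda(\sigma).
\]
Thus $y_\lambda(\sigma)\le\|X\|/(1-2q)$, and (\ref{fast}) yields
\[
\|\Phi_u-e^{u\cG}\cS_t\|\le2e^{-\lambda u}/(1-2q)^2\qquad(0\le u\le t).
\]
Multiplying by $e^{-u\cG}$ shows that $\|\cS_u-\cS_t\|=O(e^{-(\lambda-\mu)u})$. So $\cS_t$ has a limit $\cS$, and letting $t\to\infty$ proves (\ref{main}).

{\em The series.} Let $H$ be bounded. Taking $\lambda=1/\tau$ shows that $\|\cG-\cL\|\le Ck(\mu)$ stays bounded as $\tau\to0$. Rescale the gaps $s_i$ in (\ref{fixed}) by $\tau$, so that the order of the factors no longer depends on $\tau$. The $n$th term is then analytic in complex $\tau$ and $\cG$, with norm at most
\[
(\|\cB\|\|\cJ\|)^n|\tau|^{n-1}e^{n|\tau|(\|\cL\|+\|\cG\|)}.
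\]
The right side of (\ref{fixed}) is thus analytic for bounded $\cG$ and small $\tau$, and at $\tau=0$ it equals the constant $\cG_0$. Hence $\cG\to\cG_0$, and the analytic implicit function theorem gives a convergent series $\cG=\sum_j\tau^j\cG_j$. Only $n\le3$ contributes through second order:
\begin{align*}
\cG_1={}&\cB(\cL\cJ-\cJ\cG_0)+\cB^2\cJ^2,\\
\cG_2={}&\cB(\half\cL^2\cJ-\cL\cJ\cG_0+\half\cJ\cG_0^2-\cJ\cG_1)\\
&+\half\cB(\cL\cB\cJ^2+\cB\cL\cJ^2+\cB\cJ\cL\cJ-3\cB\cJ^2\cG_0)\\
&+\half\cB^2(\cB\cJ^3+\cJ\cB\cJ^2).
\end{align*}
The three lines of $\cG_2$ come from $n=1,2,3$. The last two terms correspond to $s_1+s_2<\tau$ and $s_1+s_2>\tau$. Substituting $\cL=\cG_0-\cB\cJ$ gives (\ref{series}). \hfill$\square$

\lead{Proof of (IV).} Following Wiseman, define homodyne feedback as the limit $\beta\to\infty$ of direct detection with a local oscillator of real amplitude $\beta$:
\[
c\to c+\beta,\qquad Z=F/\beta,\qquad H\to H-\tfrac{\ii\beta}2(c-c\dg)-\beta F .
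\]
The oscillator is on before $t=0$, so the line initially holds independent Poisson clicks of rate $\beta^2$. The superoperators become
\[
\cL_\beta=\cL-\beta\cF,\qquad \cJ_\beta=\beta^2+\beta\cH+\cJ,\qquad \cB_\beta=e^{\cF/\beta}-1 .
\]
In (\ref{marked}), split each $\cJ_\beta$ into $\beta^2$ and $\cJ_\beta-\beta^2$. The scalar parts leave unpaired factors $\beta^2\cB_\beta$ at arbitrary times after $\tau$. The initial clicks supply the same factors before $\tau$. Summing all of them replaces $\cL_\beta$ by $\cL_\beta+\beta^2\cB_\beta$. The remaining factors come in pairs, so (\ref{marked}) holds with the triple
\[
\big(\cL_\beta+\beta^2\cB_\beta,\ (\cJ_\beta-\beta^2)/\beta,\ \beta\cB_\beta\big).
\]
Its difference from (\ref{replace}) tends to zero in norm, and the $j$th term of the series is bounded by $({\rm const}\cdot t)^j/j!$ uniformly in $\beta\ge1$. So $\Phi_t$ converges in norm, and the grouping used for (I) gives (\ref{memory}). From here on the replacement (\ref{replace}) is understood.

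Put $\gamma=2(\|c\|^2+\|F\|^2)$, which we may take to be positive. It bounds both $\|\cB\|\|\cJ\|$ and $\|\cL+\ii[H,\cdot\,]\|$. Let $\lambda=1/\tau$. By hypothesis $\gamma\le\lambda/6$, so $k(\lambda)\le\lambda e/(7-e)<2\lambda/3$. There is therefore a $\nu\in(0,\lambda)$ with $\gamma+k(\nu)=\nu$. Since $k$ is convex,
\[
k'(\nu)\le\eta\equiv\frac{k(\lambda)-k(\nu)}{\lambda-\nu}<1 .
\]
On the ball $\|\cG+\ii[H,\cdot\,]\|\le\nu$ one has $\|e^{-\ell\cG}\|\le e^{\nu\ell}$ and
\[
\|e^{-\ell\cG}-e^{-\ell\cG'}\|\le\ell e^{\nu\ell}\|\cG-\cG'\| .
\]
The right side of (\ref{fixed}) therefore maps this ball into itself, with Lipschitz constant at most $k'(\nu)<1$. Let $\cG$ be its fixed point.

Define $D_t=\int\cM(d\ell)(\Phi_{t-\ell}-e^{-\ell\cG}\Phi_t)$. Equation (\ref{memory}) says that
\[
\Phi_t=e^{t\cG}+\int_0^te^{(t-u)\cG}D_u\,du .
\]
Insert this in the definition of $D_t$. The terms $e^{(t-\ell)\cG}$ cancel unless $\ell>t$, and so
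\[
\|D_t\|\le\int\!m(d\ell)\Big[e^{\lambda(\ell-t)}+\int_0^{\min(\ell,t)}\!\!e^{\nu(\ell-s)}\|D_{t-s}\|\,ds\Big].
\]
The finite number $A=\sup_{0\le u\le t}e^{\lambda u}\|D_u\|$ thus obeys $A\le k(\lambda)+\eta A$. Hence $\cS=1+\int_0^\infty e^{-u\cG}D_u\,du$ exists, and
\[
\|\Phi_t-e^{t\cG}\cS\|\le\int_t^\infty\! e^{\nu(u-t)}\|D_u\|\,du
\le\frac{k(\lambda)\,e^{-\lambda t}}{\lambda-\gamma-k(\lambda)}\le4e^{-t/\tau}.
\]
Finally $\nu\le\gamma+k(\lambda)\le5\gamma$. For bounded $H$, therefore, $\cG$ stays bounded as $\tau\to0$, and the derivation of (\ref{series}) applies unchanged. \hfill$\square$

\medskip
These equations can be read in terms of quantum jumps. Equation (\ref{zero}) fuses each click with its kick into a single jump. At finite delay that role passes to a whole chain of overlapping click--kick pairs, and $\cC_n$ is the contribution of a chain of length $n$.

The generator $\cG$ itself need not have Lindblad form. For a three-level system with $H=0$, let $c/\sqrt\Gamma$ be the permutation exchanging levels $0$ and $1$, and let $e^{-\ii Z}$ be the one exchanging levels $1$ and $2$. Then (\ref{series}) gives the negative rate $-\Gamma^2\tau+O(\tau^2)$ from level $0$ to level $1$. The slip compensates for this: by (\ref{main}), the solution of $\dot\rho=\cG\rho$ that starts from $\cS\rho(0)$ approaches the true, positive state exponentially, on the time scale of the delay.

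\end{document}
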